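\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OS}{\mathcal{O}(\mathrm{S}^2_{qs})}
\newcommand{\OG}{\mathcal{O}(\mathrm{SU}_q(2))}
\newcommand{\CS}{\mathcal{C}(\mathrm{S}^1)}
\newcommand{\lN}{\ell^2(\N_0)}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}

\title{Highest weight approach to the line bundles of the generic Hopf fibration of $\mathrm{SU}_q(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner showed that the projections describing the Hopf line bundles over a generic Podle\'s sphere are Murray--von Neumann equivalent to elementary $1\times1$-projections and to quantum Bott projections. A short proof of this theorem is given for all parameters and all winding numbers. One quadratic relation shows that the highest weight section of each line bundle is left invertible and also determines its range projection. The equivalences then follow by polar decomposition, and the index pairings can be read off.
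\end{abstract}

\section{Introduction}

The purpose of this paper is to determine the $K_0$-class of a quantum Hopf line bundle from a single section. The base space is a generic Podle\'s sphere \cite{P} and the total space is quantum $\mathrm{SU}(2)$ \cite{BM,MS}. The line bundle with winding number $N\in\Z$ is described by a projection $P_N$ of size $|N|+1$ \cite{SW}. Hajac, Matthes and Szyma\'nski \cite{HMS} found its Chern number by using the integrality of the index and a limit in the parameters. Wagner \cite[Proposition 4.3]{W} proved more: over the C*-algebra of the sphere, $P_N$ is Murray--von Neumann equivalent to a $2\times2$ Bott projection $Q_N$ and to a $1\times1$-projection $E_N$ obtained by gluing two quantum discs. The index pairings of $E_N$ are evident. Elementary projections of this kind also describe the line bundles over the standard Podle\'s sphere \cite{HW} and those associated to Heegaard-type quantum 3-spheres \cite{S2,W2}.

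The proof in \cite{W} leads from $P_N$ to $Q_N$ and then from $Q_N$ to $E_N$. It draws on a list of sixteen families of identities for the highest and lowest weight sections $u_N$ and $w_N$, on spectra in Podle\'s spheres with shifted parameters, and on a calculation of all entries of $Q_N$. Two sections are the natural choice from the classical point of view, where each section of a non-trivial line bundle has a zero. Our observation is that in the quantum case $u_N$ alone suffices, because $u_N^*u_N$ is invertible. Therefore $P_N$ is equivalent to the range projection of $u_N$, and this projection turns out to be \emph{equal} to $E_N$. Both the invertibility and the range come from the quadratic relation \eqref{key}, which is checked in two lines. The Bott projections are no longer needed as an intermediate step, and their equivalence to $P_N$ follows without calculating any entry.

Several of the ingredients are known. The partial isometry in Lemma \ref{range} has the form used in \cite{W} to compare $P_N$ with $Q_N$. The product formula in Lemma \ref{ladder} is among the identities listed in \cite[Lemma 2.2]{W}. We derive it by the factorization method of Infeld and Hull \cite{IH}. Linear factors with shifted parameters are also familiar from the theory of Askey--Wilson polynomials on $\mathrm{SU}_q(2)$ \cite{NM,K}. Ciccoli and Sheu \cite{CS} used polar decompositions of such linear factors, and the left invertibility of one of them, to reprove the fibre product description of the sphere itself.

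Section \ref{prel} recalls the objects involved and proves the two lemmas. From the literature we take only the background on which \cite{W} also rests: the description of the C*-algebra of the sphere, its embedding into that of $\mathrm{SU}_q(2)$, and the construction of $P_N$. Section \ref{glue} introduces $E_N$, the theorem is proved in Section \ref{main}, and Section \ref{index} gives the index pairings. The short arguments in Sections \ref{glue} and \ref{index} are Wagner's and are included for completeness.

\section{Preliminaries}\label{prel}

Throughout, $q\in(0,1)$ and $s\in(0,\infty)$.

\subsection{The generic Podle\'s spheres as fibre products}

The *-algebra $\OS$ has generators $\eta_s$ and $\zeta_s=\zeta_s^*$, subject to
\[
\zeta_s\eta_s=q^2\eta_s\zeta_s,\quad
\eta_s^*\eta_s=(1-\zeta_s)(s^2+\zeta_s),\quad
\eta_s\eta_s^*=(1-q^{-2}\zeta_s)(s^2+q^{-2}\zeta_s).
\]
We write $A$ for its universal C*-algebra. Let $Se_j=e_{j+1}$ be the shift on $\lN$, let $\T=\mathrm{C}^*(S)$ be the Toeplitz algebra, and let $\sigma:\T\to\CS$ be the symbol map, which sends $S$ to the unitary generator $U$. Two representations of $A$ on $\lN$ are given by
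\begin{equation}\label{rho}
\rho_-(\zeta_s)e_j=-s^2q^{2j+2}e_j,\qquad \rho_+(\zeta_s)e_j=q^{2j+2}e_j,
\end{equation}
and $\rho_\pm(\eta_s)=S\,\rho_\pm\big((1-\zeta_s)(s^2+\zeta_s)\big)^{1/2}$, see \cite{P}. By \cite[Proposition 1.2]{S1}, the pair $(\rho_-,\rho_+)$ is an isomorphism
\begin{equation}\label{fp}
A\cong\{(t_0,t_1)\in\T\oplus\T:\ \sigma(t_0)=\sigma(t_1)\}.
\end{equation}
In this way, the elements of $A$ will be regarded as operators on $\lN\oplus\lN$.

\subsection{The Hopf fibration and its projections}\label{hopf}

The Hopf *-algebra $\OG$ is generated by the entries of its fundamental corepresentation
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$,
where $\alpha=\delta^*$ and $\gamma=-q^{-1}\beta^*$. Written in terms of $\beta$ and $\delta$, its relations are $\beta\delta=q\delta\beta$, \ $\beta^*\beta+\delta^*\delta=1$, and
\begin{equation}\label{su}
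\beta^*\beta=\beta\beta^*,\quad
\beta^*\delta=q\delta\beta^*,\quad
\delta^*\beta=q\beta\delta^*,\quad
\delta^*\delta=q^2\delta\delta^*+1-q^2.
\end{equation}
Let $B$ be its universal C*-algebra. The sphere is embedded into $\OG$ by
\[
\eta_s=(\delta+q^{-1}s\beta)(\beta-s\delta),\qquad
\zeta_s=1-(s\beta+\delta)^*(s\beta+\delta).
\]
This embedding extends to an inclusion $A\subseteq B$, because $\rho_-$ and $\rho_+$ occur in the restriction of the GNS representation of the Haar state \cite[Section 6]{SW}. We have
\begin{equation}\label{zeta}
(s\beta+\delta)^*(s\beta+\delta)=1-\zeta_s,\qquad
(\beta-s\delta)^*(\beta-s\delta)=s^2+\zeta_s,
\end{equation}
since the two left-hand sides add up to $(1+s^2)(\beta^*\beta+\delta^*\delta)=1+s^2$.

Given $N\in\Z$, we shall always write
\[
n:=|N|,\qquad (a,b):=(1,-s)\ \text{ if } N\ge0,\qquad (a,b):=(s,1)\ \text{ if } N<0.
\]
With empty products equal to $1$, put
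\begin{align*}
u_N&:=(a\beta+qb\delta)(a\beta+q^2b\delta)\cdots(a\beta+q^nb\delta),\\
w_N&:=(a\alpha+qb\gamma)(a\alpha+q^2b\gamma)\cdots(a\alpha+q^nb\gamma).
\end{align*}
Up to non-zero scalars, these are the elements with the same names in \cite{W}.

Let $\OS^+$ be the kernel of the counit on $\OS$, and let $\mathrm{pr}$ be the quotient map onto the coalgebra $\OG/\OS^+\OG$. This coalgebra is spanned by group-like elements $g_N\in\C\,\mathrm{pr}(u_N)$ \cite{BM,MS}. The Hopf line bundle with winding number $N$ is the left $\OS$-module
\[
M_N:=\{x\in\OG:\ (\mathrm{pr}\otimes\mathrm{id})\Delta(x)=g_N\otimes x\}.
\]
Its projection is constructed in \cite[Theorem 3.1 and its proof]{SW} as follows. The elements $u_N$ and $w_N$ are a highest and a lowest weight vector of an irreducible right subcomodule of $M_N$ of dimension $n+1$. A suitably normalized weight basis of this subcomodule, written as a column $V_N$, satisfies
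\begin{equation}\label{PN}
V_N^*V_N=1,\qquad P_N:=V_NV_N^*\in\Mat_{n+1}(\OS),
\end{equation}
and $M_N\cong\OS^{n+1}P_N$. About $V_N$ we shall use only \eqref{PN} and the fact that $u_N$ and $w_N$ lie in the linear span of its entries.

The usual restriction to $s\le1$ in the references is harmless. The Hopf *-automorphism that changes the signs of $\beta$ and $\gamma$ sends $\zeta_s$, $\eta_s$ to $-s^2\zeta_{1/s}$, $s^2\eta_{1/s}$, and it sends $u_N$, $w_N$ to multiples of the elements $u_{-N}$, $w_{-N}$ for the parameter $1/s$.

\subsection{Two lemmas}

The first lemma is a form of the polar decomposition. It allows us to discard entries of $V_N$ as long as the remaining column is left invertible.

\begin{lem}\label{range}
Let $Z=CV_N$, where $C$ is a complex matrix with $n+1$ columns, and suppose that $Z^*Z$ is invertible in $B$. Then the projection $Z(Z^*Z)^{-1}Z^*$ has entries in $A$ and is Murray--von Neumann equivalent to $P_N$ over $A$.
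\end{lem}

\begin{proof}
The matrix $X:=Z(Z^*Z)^{-1/2}V_N^*$ satisfies $X^*X=P_N$ and $XX^*=Z(Z^*Z)^{-1}Z^*$. Its entries lie in $A$, because $(Z^*Z)^{-1/2}$ is a norm limit of polynomials in $Z^*Z$ and
\[
Z(Z^*Z)^jV_N^*=(ZZ^*)^jZV_N^*=(CP_NC^*)^j\,CP_N,\qquad j\in\N_0.\qedhere
\]
\end{proof}

The second lemma shows that all entries but one may be discarded.

\begin{lem}\label{ladder}
The element $u_N^*u_N$ is invertible in $B$, and
\begin{equation}\label{uu}
u_Nu_N^*=\prod_{k=1}^n(q^{2k}s^2+\zeta_s)\ \text{ if } N\ge0,\qquad
u_Nu_N^*=\prod_{k=1}^n(q^{2k}-\zeta_s)\ \text{ if } N<0.
\end{equation}
\end{lem}

\begin{proof}
For $k\in\N_0$, let $x_k:=a\beta+q^kb\delta$, so that $u_N=x_1\cdots x_n$. Applying \eqref{su} term by term gives
\begin{equation}\label{key}
\begin{split}
x_k^*x_k&=a^2\beta^*\beta+q^kab\,(\beta^*\delta+\delta^*\beta)+q^{2k}b^2\delta^*\delta\\
&=x_{k+1}x_{k+1}^*+(q^{2k}-q^{2k+2})\,b^2.
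\end{split}
\end{equation}
As $b\neq0$, each $x_k^*x_k$ is bounded below by a positive constant. Hence so is $u_N^*u_N=x_n^*\cdots x_1^*x_1\cdots x_n$, which proves the first claim.

Put $h_k:=x_k^*x_k-q^{2k}b^2$. For $k\ge1$, Equation \eqref{key} says that $h_{k-1}=x_kx_k^*-q^{2k}b^2$, and therefore $x_kh_k=h_{k-1}x_k$. It follows that the products $y_k:=x_1\cdots x_k$, with $y_0=1$, satisfy
\[
y_ky_k^*=y_{k-1}(q^{2k}b^2+h_{k-1})\,y_{k-1}^*=(q^{2k}b^2+h_0)\,y_{k-1}y_{k-1}^*.
\]
Thus $u_Nu_N^*=\prod_{k=1}^n(q^{2k}b^2+h_0)$. By \eqref{zeta}, $h_0=\zeta_s$ if $N\ge0$ and $h_0=-\zeta_s$ if $N<0$.
\end{proof}

\section{Line bundles obtained by gluing quantum discs}\label{glue}

The two copies of $\T$ in \eqref{fp} play the role of hemispheres. Gluing trivial bundles over them with the transition function $U^N$ produces the left $A$-module
\[
L_N:=\{(t_0,t_1)\in\T\oplus\T:\ \sigma(t_0)=U^N\sigma(t_1)\}.
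\]
Define projections in $A$ by
\[
E_N:=(S^nS^{*n},1)\ \text{ if } N\ge0,\qquad E_N:=(1,S^nS^{*n})\ \text{ if } N<0.
\]

\begin{prop}\label{LE}
For every $N\in\Z$, one has $L_N\cong AE_N$ as left $A$-modules.
\end{prop}

\begin{proof}
Let $T:=(S^n,1)$ if $N\ge0$ and $T:=(1,S^n)$ if $N<0$. Then $T^*T=1$ and $TT^*=E_N$. Taking symbols shows that $L_NT^*\subseteq A$ and $AT\subseteq L_N$. So $x\mapsto xT^*$ maps $L_N$ to $AE_N$, with inverse $y\mapsto yT$.
\end{proof}

\begin{rem}
The gluing condition displayed in \cite{W} has $U^N$ on the other side, which would interchange $L_N$ and $L_{-N}$. We have chosen the condition that is actually used in the proof of \cite[Proposition 3.1]{W}. The projections $P_N$, $Q_N$ and $E_N$ do not depend on this choice.
\end{rem}

\section{Projections for the line bundles of the generic Hopf fibration}\label{main}

Fix any $c\in\C$ and let $Z_N:=(u_N,\,c\,w_N)^{\mathrm t}$. Since $Z_N^*Z_N\ge u_N^*u_N$, Lemma \ref{ladder} allows us to define
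\[
Q_N:=Z_N(Z_N^*Z_N)^{-1}Z_N^*.
\]
The Bott projections of \cite{W} are the cases $c=q^{n(n+1)/2}$ for $N>0$, \ $c=(-1)^{n+1}q^{n(n+1)/2}$ for $N<0$, and $c=0$ for $N=0$.

\begin{thm}\label{thm}
For every $N\in\Z$,
\[
u_N(u_N^*u_N)^{-1}u_N^*=E_N.
\]
The entries of $Q_N$ lie in $A$, and $P_N$, $Q_N$ and $E_N$ are Murray--von Neumann equivalent over $A$. In particular, $[P_N]=[Q_N]=[E_N]$ in $K_0(A)$.
\end{thm}

\begin{proof}
Write $u:=u_N$ and $R:=u(u^*u)^{-1}u^*$. By Lemma \ref{ladder}, we may apply Lemma \ref{range} to $Z=u$ and to $Z=Z_N$. Hence $R$ and $Q_N$ are projections over $A$, and both are equivalent to $P_N$. It remains to show that $R=E_N$.

By \eqref{rho} and \eqref{uu}, $uu^*$ is a diagonal operator on $\lN\oplus\lN$. Its kernel is spanned by the vectors $e_0,\dots,e_{n-1}$ of the first summand if $N\ge0$, and of the second summand if $N<0$. This is exactly the kernel of $E_N$. Moreover, $uu^*=uu^*R$ and $R=u(u^*u)^{-2}u^*\cdot uu^*$. Thus, for $x\in A$,
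\[
Rx=0\iff uu^*x=0\iff E_Nx=0.
\]
Taking $x=1-R$ and $x=1-E_N$ gives $E_N=E_NR$ and $R=RE_N$. Therefore $R=R^*=E_NR=E_N$.
\end{proof}

Together with Proposition \ref{LE}, the theorem identifies the completed Hopf line bundles with the glued ones:
\[
A\otimes_{\OS}M_N\cong A^{n+1}P_N\cong A^2Q_N\cong AE_N\cong L_N.
\]
We also recover \cite[Corollary 4.4]{W}, again without the entries of $Q_N$.

\begin{cor}
For every $N\in\Z$, one has $L_N\oplus L_{-N}\cong A^2$.
\end{cor}

\begin{proof}
The element $Y:=(S^n,S^n)$ is an isometry in $A$, and $E_{-n}$ is the orthogonal sum of $1-E_n$ and $YY^*$. Hence
$AE_n\oplus AE_{-n}\cong AE_n\oplus A(1-E_n)\oplus AYY^*\cong A^2$.
\end{proof}

\section{Index pairings}\label{index}

Two *-representations $\varrho_\pm$ of $A$ on one Hilbert space that agree modulo compact operators define a class in $K^0(A)$. Its pairing with a projection $p\in A$ is a Fredholm index, which depends only on $[p]\in K_0(A)$ and equals $\tr(\varrho_+(p)-\varrho_-(p))$ whenever this difference is of trace class \cite[Section IV.1]{C}.

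We use the same two generators of $K^0(A)$ as \cite{W}; they go back to \cite{MNW}. One is $[(\rho_+,\rho_-)]$. For the other, let $\pi_\pm$ be the representations of $\CS$ on $\ell^2(\Z)$ in which $\pi_+(U)$ is the bilateral shift and $\pi_-(U)$ is the bilateral shift of $\ell^2(\Z\setminus\{0\})$, extended by zero on $\C e_0$. The second generator is $[(\varepsilon_+,\varepsilon_-)]$, where $\varepsilon_\pm(t_0,t_1):=\pi_\pm(\sigma(t_0))$.

\begin{prop}
For every $N\in\Z$, the class $[L_N]=[P_N]$ satisfies
\[
\langle[(\varepsilon_+,\varepsilon_-)],[P_N]\rangle=1,\qquad
\langle[(\rho_+,\rho_-)],[P_N]\rangle=N.
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm}, we may replace $P_N$ by $E_N$. Both components of $E_N$ have symbol $1$, so $\varepsilon_+(E_N)-\varepsilon_-(E_N)=\pi_+(1)-\pi_-(1)$ is a projection of rank one. The operator $\rho_+(E_N)-\rho_-(E_N)$ equals $1-S^nS^{*n}$ if $N\ge0$ and $-(1-S^nS^{*n})$ if $N<0$. In both cases its trace is $N$.
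\end{proof}

The positive constant in \eqref{key} vanishes at $q=1$. This is where the argument fails in the classical case, as it must: for $N\neq0$, the classical section $u_N$ has zeros, and no $1\times1$-projection can represent the bundle.

\end{document}
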